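\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}

\title{Gaussian Cut Size Statistics of Simulated Annealing\\ for Graph Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the cut sizes found by simulated annealing for the bisection of sparse random graphs with $N$ vertices. For any fixed schedule, the mean and variance are proved to be asymptotically proportional to $N$, and the fluctuations within a graph and between graphs become independent Gaussians. This law was inferred numerically by Schreiber and Martin. On a typical graph it holds with vanishing relative error far into the tails, even when the number of sweeps grows as a small multiple of $\ln N/\ln\ln N$. For a fixed schedule, keeping the best of $k$ runs gains an amount of order $\sqrt{N\ln k}$ for all $2\le k\le e^N$. Finally, a local heuristic which restores the balance only at the end is shown to have a non-Gaussian limit.
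\end{abstract}

\section{Introduction}

Hard optimization problems are usually attacked with randomized heuristics, of which simulated annealing \cite{KGV} is among the most common. Such a method returns a different cost each time it is run. A user with a given time budget can make one slow run, or make many fast runs and keep the best. The choice depends on the distribution of the costs on the instance at hand, and above all on its lower tail.

Graph bisection on sparse random graphs is a standard testbed for this question \cite{JAMS}. Schreiber and Martin \cite{SM} measured the cut sizes found there by several heuristics. Their data suggested that the cut per vertex behaves as
\begin{equation}\label{model}
\frac{\C}{N}\approx\mu+\frac{\sigma_X}{\sqrt N}\,x+\frac{\sigma_Y}{\sqrt N}\,y ,
\end{equation}
where $x$ and $y$ are independent standard Gaussians, $x$ coming from the graph and $y$ from the run. They derived this form for random partitions, conjectured it for all heuristics based on local moves, and used its tail to rank algorithms.

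The rigorous results closest to (\ref{model}) concern other quantities. Cao \cite{Cao} proved a central limit theorem for functions of a sparse random graph whose response to one edge is approximately determined by a neighborhood of that edge. Related theorems are in \cite{BR,SW}, and the matching number is treated in \cite{GKSS}. For the Ising model in equilibrium there are limit laws for the magnetization on a fixed graph \cite{GGHP} and for the free energy \cite{CKRZZ}. For dynamics on sparse random graphs, one has laws of large numbers when vertices interact only with their neighbors \cite{LRW}, and guarantees of convergence to equilibrium at high enough temperature \cite{BBD,GSZ}.

These results do not cover annealing for bisection. The run is out of equilibrium, and the balance constraint makes each decision depend on vertices far away in the graph. Moreover, a ranking requires tail probabilities on a \emph{fixed} graph with small \emph{relative} error, which a central limit theorem does not supply. We know of no earlier proof of (\ref{model}) for this algorithm.

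We treat the fixed-schedule annealing algorithm of \cite{SM}, at arbitrary temperatures and arbitrary mean degree, and prove the following.
\begin{itemize}
\item[(i)] The law (\ref{model}) holds, with $\mu>0$, $\sigma_Y>0$ and $\sigma_X\ge0$.
\item[(ii)] On almost every graph, the Gaussian gives both tails with relative error $O(N^{-1/6})$, out to $N^{\gamma/S}$ standard deviations. Here $S$ is the number of sweeps, which may grow with $N$, and $\gamma>0$ depends only on the mean degree.
\item[(iii)] The mean of the best of $k$ runs is given by the Gaussian formula for $k$ up to a stretched exponential. Up to constant factors it is determined for all $k\le e^N$. A worse schedule therefore needs exponentially many restarts to catch up with a better one.
\item[(iv)] The general Gaussian conjecture fails if the balance is repaired at the end of the run instead of being maintained during it.
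\end{itemize}

The proofs rest on the observation that two isolated vertices of the same side, visited in succession, erase the memory carried by the constraint. This is a coalescence in the spirit of Propp and Wilson \cite{PW}. We combine it with three known ideas: Harris's division of time into slices with subcritical interactions \cite{Harris}, the martingale method for stabilizing functionals \cite{KL}, and the use of second differences to control a conditional variance \cite{Chatterjee}.

Section \ref{s:def} defines the problem and the algorithm. Section \ref{s:spread} bounds the spreading of a perturbation. Section \ref{s:self} treats the mean and the variance, and Section \ref{s:dist} the distribution. The ranking is the subject of Section \ref{s:rank}, and Section \ref{s:disc} lists what remains open.

\section{Cuts and the annealing algorithm}\label{s:def}

Let $N$ be even and fix $\alpha>0$. The graph $G$ has vertex set $V=\{1,\dots,N\}$, and its edges are present independently with probability $p=\alpha/(N-1)$. A partition gives each vertex a \emph{side} $\sigma_v=\pm1$. Its cut size is the number of edges joining opposite sides, and its \emph{off-balance} is $b=\frac12\sum_v\sigma_v$. Bisections have $b=0$. The minimum cut of a bisection is known to order $N\sqrt\alpha$ at large $\alpha$ \cite{DMS}, but we shall not need it.

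\subsection{The algorithm}

A \emph{schedule} consists of a number $S$ of sweeps and of functions $a_1,\dots,a_S:\mathbb Z\to[0,1]$ with $a_s(\Delta)=1$ for $\Delta\le0$. The usual choice is $a_s(\Delta)=\min(1,e^{-\Delta/T_s})$, where the temperatures may be zero or infinite. The \emph{input} $\omega$ consists of $G$, uniform permutations $\pi_0,\dots,\pi_S$ of $V$, and uniform numbers $U_{s,v}\in(0,1]$, all independent.

Initially $\sigma_v=+1$ if and only if $\pi_0(v)\le N/2$, so the start is a uniform bisection. In sweep $s$, vertex $v$ is visited at \emph{position} $\pi_s(v)$. If moving it would change the cut by $\Delta$, it is moved exactly when
\[
U_{s,v}\le a_s(\Delta)\quad\text{and}\quad |b-\sigma_v|\le1 .
\]
When the schedule does not depend on $N$ we call it \emph{fixed}. This is the algorithm FSA of \cite{SM}, with its random permutation sweeps and its limit of $\pm1$ on the off-balance. We write $\C$ for the final cut size. Moving at most one more vertex gives an exact bisection and changes $\C$ by at most the maximum degree, which is negligible on the scales considered here.

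A move of an isolated vertex has $\Delta=0$. Visiting an isolated vertex of side $+1$ thus replaces $b$ by $\max(b-1,-1)$, and symmetrically for side $-1$. Hence:
\begin{equation}\label{reset}
\text{after consecutive visits to two isolated vertices of side $\epsilon$,}\quad b=-\epsilon .
\end{equation}
If the next vertex also has side $\epsilon$, it cannot move.

\subsection{Notation}

The symbols $\Prob_G,\E_G,\Var_G$ refer to the run on a given graph, and $\Prob,\E,\Var$ include the average over graphs. As in \cite{SM}, put
\[
X=\E_G\,\C,\qquad Y=\C-X,\qquad\text{and let}\quad W^2=\E Y^2 .
\]
Constants $c,C>0$ depend only on $\alpha$ unless stated otherwise, and $N$ is large. A constant $\gamma=\gamma(\alpha)\le1/20$ is chosen in Section \ref{s:self}. We assume throughout that
\[
1\le S\le\gamma\,\frac{\ln N}{\ln\ln N},\qquad\text{and set}\quad z_N=N^{\gamma/S}\ge\ln N .
\]

An \emph{observable} is a function of the final partition of the form
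\[
f=\sum_{uv\in G}\phi(\sigma_u,\sigma_v)+\sum_v\psi(\sigma_v,\deg v),
\]
where $\phi$ is symmetric, $|\phi|,|\psi|\le1$, and neither depends on $N$. Thus $|f|\le N^2$, and $\C$ is an observable. We also use the \emph{free} algorithm, in which the condition on $b$ is dropped. Section \ref{s:spread} and Lemmas \ref{l:qv} and \ref{l:lim} apply to it with the same proofs, omitting the statements about $b$.

\section{Spreading of a perturbation}\label{s:spread}

Our aim in this section is to show that changing the input at a few vertices affects few others, and that two such changes rarely interact.

\subsection{Clusters}

Group the positions of each sweep into pairs $(2l-1,2l)$, called \emph{slots}, and order all slots of the run by time. A slot is a \emph{reset} if its two occupants are isolated and have the same side at the start of that sweep. Divide each sweep into $n_0$ intervals of slots of nearly equal length, called \emph{phases}. The run has $m=n_0S$ phases.

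Within a phase, join each slot that is not a reset to the next one. The resulting intervals are \emph{blocks}. Also join two slots of the phase by a \emph{link} if $G$ has an edge between their occupants. The connected components are the \emph{clusters} of the phase. We regard them as sets of vertices, and count each vertex not visited in the phase as a cluster by itself.

Let $\mathcal J$ be the event that $G$ has at least $e^{-\alpha}N/2$ isolated vertices. It is standard that $\Prob(\mathcal J^c)\le e^{-cN}$.

\begin{lemma}\label{l:cluster}
One can choose $n_0=n_0(\alpha)$ so that, for every slot and every $\ell$, the probability that $\mathcal J$ holds and the cluster of that slot has $\ell$ slots is at most $Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Put $a=e^{-\alpha}/4$. On $\mathcal J$, at least $aN$ isolated vertices share a side at the start of the sweep. A phase has at most $N/n_0$ slots, and we take $n_0\ge4/a$. Condition on $G\in\mathcal J$, on the run before the sweep, and on the occupants of any other slots of the phase. At least $aN/2$ of those isolated vertices are still unplaced. A given slot therefore fails to be a reset with conditional probability at most $\rho=1-a^2/5$.

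Suppose the cluster has $r$ blocks. List its slots block by block, beginning with the block of the given slot, which we call the entry of that block. Scan the list. Whenever a scanned slot has a link to an unlisted block, append that block and call the far end of the link its entry. The outcome is specified by three pieces of data:
\begin{itemize}
\item the numbers of slots to the left and right of each entry in its block, with $\binom{\ell+r-1}{2r-1}$ choices;
\item the $r-1$ new entries, with at most $(N/n_0)^{r-1}$ choices;
\item the places in the list of the near ends of the links, which form a nondecreasing sequence, with $\binom{\ell+r-2}{r-1}$ choices.
\end{itemize}
For given data, the links are present with probability at most $(4p)^{r-1}$, because $G$ is independent of the order of the sweep. At least $\ell-3r$ specified slots are neither last in their block nor ends of these links, and none of them may be a reset. Given $G$, the earlier run and the occupants of the ends of the links, this has probability at most $\rho^{\ell-3r}$ on $\mathcal J$.

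Choose $\eta\in(0,1)$ with $(1+\eta)^2\rho<1$. Using $\binom xy\le(1+\eta)^x\eta^{-y}$ and $4pN\le5\alpha$, the total probability is at most
\[
\big((1+\eta)^2\rho\big)^{\ell}\sum_{r\ge1}\big(4\eta^{-3}\rho^{-3}\big)^r(5\alpha/n_0)^{r-1}.
\]
The series converges when $n_0$ is large.
\end{proof}

\subsection{Cones}

Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent if they are adjacent in $G$, or if they occupy the same slot or consecutive slots somewhere in the run. Its degrees exceed those of $G$ by at most $5S$. Write $\Gamma[D]$ for the set $D$ together with its neighbors in $\Gamma$, and $B_R(v)$ for the ball of radius $R$ in $\Gamma$.

For $A\subset V$, put $D_0=A$, and let $D_t$ be the union of the clusters of phase $t$ that meet $\Gamma[D_{t-1}]$. The \emph{cone} of $A$ is $K(A)=D_m$, and $K^+(A)=\Gamma[K(A)]$. These sets are computed from $\omega$ alone. We have $K(A)=\bigcup_{v\in A}K(v)$, and each $K(v)$ is connected in $\Gamma$. Define
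\[
\kappa(v)=2\sum_{u\in K(v)}(1+\deg u).
\]
An input $\omega'$ \emph{differs from $\omega$ only on $A$} if every added or deleted edge has both ends in $A$, and all $\pi_s(v)$ and $U_{s,v}$ with $v\notin A$ are unchanged.

\begin{lemma}\label{l:cone}
If $\omega'$ differs from $\omega$ only on $A$, then every vertex outside $K(A)$ has the same side in the two runs after each sweep. Consequently, for every observable,
\begin{equation}\label{first}
|f(\omega)-f(\omega')|\le\sum_{v\in A}\kappa(v)+\#\{\text{added edges}\}.
\end{equation}
\end{lemma}

\begin{proof}
Call a slot of phase $t$ \emph{clean} if its occupants are outside $D_t$. We show by induction on time that the two runs enter each clean slot with the same off-balance and make the same decisions there. Since the sets $D_t$ increase, this proves the first assertion.

Consider a clean slot of phase $t$. No $\Gamma$-neighbor of its occupants is in $D_{t-1}$. In particular, the $G$-neighbors of its occupants had only clean visits in earlier phases. Those visited in phase $t$ lie in the cluster of our slot, so that visit is clean too. By induction, all the sides consulted in the slot agree in the two runs.

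It remains to compare the off-balance on entry. If the slot is the first of the run, both values are zero. If the preceding slot is clean, they agree by induction. Otherwise the preceding slot belongs to phase $t$, since its occupants are outside $D_{t-1}$. It lies in another cluster, so it is a reset for $\omega$. Its occupants, being outside $D_{t-1}$, are also isolated in $\omega'$, with the same positions and the same sides at the start of the sweep. By (\ref{reset}) the two values agree.

Only terms of $f$ that meet $K(A)$ can change, and this gives (\ref{first}).
\end{proof}

The proof uses little information about $\omega'$. Let the \emph{record} of a set $B$ of vertices consist of their degrees, initial sides and numbers $U_{s,v}$, the edges among them, and the order of their visits, noting which visits are consecutive and whether one of them opens the run. The same induction shows:
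\begin{equation}\label{record}
\text{if $v\notin K(V\setminus B)$, the record of $B$ determines the final side of $v$.}
\end{equation}
That is, the side is the same in every input, of any size, containing a set with this record.

\begin{lemma}\label{l:add}
Suppose that $\omega_1$ differs from $\omega$, and $\omega_{12}$ from $\omega_2$, only on $A_1$. Suppose that $\omega_2$ differs from $\omega$, and $\omega_{12}$ from $\omega_1$, only on $A_2$. If $K^+(A_1)\cap K^+(A_2)=\emptyset$, then
\[
f(\omega)-f(\omega_1)-f(\omega_2)+f(\omega_{12})=0 .
\]
\end{lemma}

\begin{proof}
The construction of $K(A_1)$ consults only the positions, the $G$-neighbors and the sides at the starts of sweeps of vertices in $K^+(A_1)$. These vertices are outside $K(A_2)$, so by Lemma \ref{l:cone} their data are the same for $\omega_2$. Hence $A_1$ has the same cone in $\omega_2$ as in $\omega$. Likewise $A_2$ has the same cone in $\omega_1$ as in $\omega$.

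An edge of any of the four graphs belongs to $G$, or lies inside $A_1$, or lies inside $A_2$. So no edge or vertex meets both cones. By Lemma \ref{l:cone}, a term of $f$ that avoids $K(A_1)$ has equal values at $\omega$ and $\omega_1$, and equal values at $\omega_2$ and $\omega_{12}$. It therefore cancels. The same holds for a term that avoids $K(A_2)$.
\end{proof}

\begin{lemma}\label{l:mom}
For fixed $S$ and $R$, every moment of $\sum_{u\in B_R(v)}\kappa(u)$ is bounded uniformly in $N$ and $v$. In particular, this holds for $\kappa(v)$, $|K(v)|$ and $|B_R(v)|$.
\end{lemma}

\begin{proof}
Let $\sim$ be a random reflexive symmetric relation on $V$. Put $r(v)=\#\{u:u\sim v\}$ and $r^*(v)=\max_{u\sim v}r(u)$. For $g\ge0$ put $\mathcal Rg(v)=\sum_{u\sim v}g(u)$. For $q\ge1$, H\"older's inequality and symmetry give
\[
\sum_v\mathcal Rg(v)^q\le\sum_u r^*(u)^qg(u)^q,\qquad \sum_ur^*(u)^q\le\sum_vr(v)^{q+1}.
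\]
Hence, if $r$ and $g$ have bounded moments of all orders at a uniform random vertex, so does $\mathcal Rg$.

The hypothesis on $r$ holds for equality or adjacency in $\Gamma$. By Lemma \ref{l:cluster} it also holds for membership in the same cluster of a given phase. The sum in the statement is bounded by the result of applying $R+2m$ such operators to $2(1+\deg)$. Its law does not depend on $v$, since the model is invariant under relabeling.
\end{proof}

\section{Self-averaging of the cut size and of its variance}\label{s:self}

We now establish the scaling of the first two moments, and show that the width of the distribution is nearly the same on all graphs.

\begin{theorem}\label{t:self}
For every schedule, $W^2\ge c^SN$. Outside a set of graphs of probability at most $e^{-z_N^3}$,
\[
|\Var_G\C-W^2|\le N^{0.51}.
\]
For a fixed schedule there are constants $\mu>0$, $\sigma_X\ge0$ and $\sigma_Y>0$ such that
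\[
\E\C/N\to\mu,\qquad \Var X/N\to\sigma_X^2,\qquad W^2/N\to\sigma_Y^2 .
\]
\end{theorem}

\subsection{Revealing the input}

We reveal $\omega$ in $M=(S+2)N$ steps. In the first $N$ steps, we reveal for $v=1,\dots,N$ the set of neighbors of $v$ with smaller labels. Then, for $s=0,\dots,S$ and $v=1,\dots,N$, we reveal $\pi_s(v)$ and, if $s\ge1$, $U_{s,v}$. Let $\F_i$ be the resulting filtration. For an observable $f$, put $d_i=\E[f|\F_i]-\E[f|\F_{i-1}]$.

To step $i$ we attach a random modification $T_i$ of the input, and a \emph{seed} $A_i$.
\begin{itemize}
\item For the graph step of $v$, redraw the set of its smaller neighbors. The seed consists of $v$ and the old and new sets.
\item For step $(s,v)$, choose $J$ uniformly in $\{v,\dots,N\}$, exchange $\pi_s(v)$ and $\pi_s(J)$, and redraw $U_{s,v}$. The seed is $\{v,J\}$.
\end{itemize}
The auxiliary random choices are independent. The input $T_i\omega$ differs from $\omega$ only on $A_i$, and $(T_i\omega,A_i)$ has the law of $(\omega,A_i)$. Given $\F_i$, the input $T_i\omega$ is a fresh sample from the law of $\omega$ given $\F_{i-1}$. Therefore
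\begin{equation}\label{incr}
d_i=\E[f-f\circ T_i\mid\F_i],
\end{equation}
and this identity holds for any bounded function of the input.

We use two inequalities, valid for $q\ge2$. Martingale differences $\xi_i$ satisfy \cite{Rio}
\begin{equation}\label{rio}
\Big\|\sum_i\xi_i\Big\|_q^2\le(q-1)\sum_i\|\xi_i\|_q^2 .
\end{equation}
For any filtration $\mathcal G_i$ and any $Z_i\ge0$ one has \cite{BDG}
\begin{equation}\label{doob}
\Big\|\sum_i\E[Z_i|\mathcal G_i]\Big\|_q\le q\,\Big\|\sum_iZ_i\Big\|_q .
\end{equation}

\begin{lemma}\label{l:qv}
Let $Q=\sum\E[d_i^2|\F_{i-1}]$, where the sum runs either over $i\le N$ or over $i>N$. For $S\le\ln N$ and $q\ge\ln^2N$,
\[
\|d_i\|_q\le q^{CS},\qquad\|Q-\E Q\|_q\le q^{CS}\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the largest of the following numbers: the cluster sizes, the sizes $|\Gamma[v]|$, the seed sizes, and the number of seeds containing any one vertex. A vertex is chosen as $J$ a number of times which is a sum of independent indicators, with mean at most $(S+1)(1+\ln N)$. Lemma \ref{l:cluster}, binomial tail bounds and a union bound give
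\[
\Prob(\Lambda>x)\le\exp(CS\ln N-cx).
\]
Here $\mathcal J^c$ is absorbed because clusters have at most $N$ vertices. Thus $\|\Lambda\|_r\le C(r+S\ln N)$ for $r\ge1$, and any power $\Lambda^{O(S)}$ has $L^{O(q)}$ norm at most $q^{O(S)}$.

A cone is built by composing symmetric relations. So $|K^+(v)|\le\Lambda^{2m+1}$, and each vertex lies in $K^+(u)$ for at most $\Lambda^{2m+1}$ vertices $u$. By (\ref{first}),
\begin{equation}\label{crude}
|f-f\circ T_i|\le3\Lambda^{2m+2}.
\end{equation}
With (\ref{incr}) this proves the first bound. It also gives $\|\max_i|d_i|\|_{2q}\le q^{CS}$, since $M^{1/(2q)}\le2$.

Let $\tilde Q=\sum d_i^2$, summed over the same steps as $Q$. Let $T'_j$ be a copy of $T_j$ with independent auxiliary choices, and let $A_j'$ be its seed. We estimate $\tilde Q-\tilde Q\circ T_j'$. The terms with $i<j$ do not change.

To treat $i\ge j$, describe $T_j'$ by the following data $\eta$. For a graph step, $\eta$ is the new set of neighbors. For step $(s,v)$, it is the new value of $U_{s,v}$ together with the \emph{position} $y=\pi_s(J)$. Given $\omega$, the position $y$ is uniform among those not taken by $1,\dots,v-1$. So in both cases $\eta$ is conditionally independent of $\omega$ given $\F_j$. Once $\F_i$ and $\eta$ are known, $T_j'$ replaces revealed variables and applies a known transposition of positions. It therefore leaves the unrevealed variables with the correct conditional law given the modified revealed ones. By (\ref{incr}),
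\[
d_i-d_i\circ T_j'=\E[Z_{ij}\mid\F_i,\eta],\qquad
Z_{ij}=f(\omega)-f(T_i\omega)-f(T_j'\omega)+f(T_iT_j'\omega).
\]

By Lemma \ref{l:add}, $Z_{ij}=0$ unless $K^+(A_i)$ meets $K^+(A_j')$. This happens for at most $|A_j'|\Lambda^{4m+3}$ values of $i$. By (\ref{crude}), $|Z_{ij}|\le3\Lambda^{2m+2}+3\Lambda'^{\,2m+2}$, where $\Lambda'$ is $\Lambda$ evaluated at $T_j'\omega$ and has the same law. H\"older's inequality and (\ref{doob}) now give
\[
\|\tilde Q-\tilde Q\circ T_j'\|_q\le2\,\big\|\max_i|d_i|\big\|_{2q}\cdot2q\,\Big\|\sum_{i\ge j}|Z_{ij}|\Big\|_{2q}\le q^{CS}.
\]
Applying (\ref{incr}) and (\ref{rio}) to $\tilde Q$ yields $\|\tilde Q-\E\tilde Q\|_q\le q^{CS}\sqrt N$. Finally, $\tilde Q-Q$ is a sum of martingale differences with norms at most $2\|d_i\|_{2q}^2$, so (\ref{rio}) bounds it in the same way.
\end{proof}

From now on we take $q=z_N^3=N^{3\gamma/S}$, and fix $\gamma\le1/20$ so small that $3C\gamma\le1/200$. Lemma \ref{l:qv} then reads
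\begin{equation}\label{qv}
\|d_i\|_q\le N^{1/200},\qquad\|Q-\E Q\|_q\le N^{1/2+1/200}.
\end{equation}

\subsection{Existence of the limits}

\begin{lemma}\label{l:lim}
For a fixed schedule and any observable, the quantities $\E f/N$, $\Var(\E_Gf)/N$ and $\E\Var_G(f)/N$ have finite limits.
\end{lemma}

\begin{proof}
Constants in this proof depend on the schedule. Call $v$ \emph{$R$-determined} if the record of $B_R(v)$ determines its final side. If it is not, then by (\ref{record}) $v\in K(u)$ for some $u\notin B_R(v)$, and connectedness forces $|K(u)|>R$. By symmetry and Lemma \ref{l:mom}, this has probability at most
\[
\E\big[|K(v)|\,\mathbf 1_{|K(v)|>R}\big]\le C/R .
\]
Again by symmetry, the probability that $B_R(v)$ contains a vertex which is not $R'$-determined is at most $\E[|B_R(v)|\mathbf 1_{v\text{ is not }R'\text{-determined}}]$. This tends to zero as $R'\to\infty$, uniformly in $N$.

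A seed consists of vertices chosen independently of $\omega$ and of $G$-neighbors of one of them, and its size has bounded moments. By (\ref{first}) and Lemma \ref{l:mom}, $\|f-f\circ T_i\|_4\le C$. Only terms meeting $K(A_i)$ contribute to $f-f\circ T_i$, and this cone lies within distance $R$ of $A_i$ except with probability $O(1/R)$. It follows that $f-f\circ T_i$ can be approximated in $L^2$, uniformly in $N$ and $i$, by a bounded function of the records of balls of fixed radius around $A_i$ in $\omega$ and $T_i\omega$.

By (\ref{incr}), $\E d_i^2$ is the mean product of two copies of $f-f\circ T_i$ which are conditionally independent given $\F_i$. Fix $x\in(0,1)$, and let $i$ be the step of $v=\lceil xN\rceil$ in the graph or in a given permutation. Explore the balls in the four inputs involved, one vertex at a time. Whether the two copies share an edge indicator, a position or a number $U$ depends only on its type and on whether the labels concerned exceed $v$.

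As $N\to\infty$, each new vertex has Poisson numbers of new neighbors of each kind. Its positions divided by $N$ are independent and uniform, apart from the prescribed sharing, and their parities are uniform. Each new position has a new occupant, whose label exceeds $v$ with probability tending to $1-x$. The number of vertices explored is bounded in probability, so accidental returns to explored vertices or positions have vanishing probability. The numbers $U$ are exactly uniform. Thus the joint law of the records converges in total variation, and $\E d_i^2$ has a limit for each $x$.

By dominated convergence in $x$, the sum of $\E d_i^2/N$ over each group of $N$ steps converges. The first group gives $\Var(\E_Gf)/N$, and the others add up to $\E\Var_G(f)/N$. Finally, $\E f/N$ is the mean of the term of one vertex plus half the terms of its edges. The same argument with a single input shows that it converges.
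\end{proof}

\subsection{A lower bound on the fluctuations}

\begin{lemma}\label{l:switch}
There is a $\sigma$-field $\mathcal G$, containing that of $G$, such that
\[
\C=Z+\tfrac12(\epsilon_1+\dots+\epsilon_n).
\]
Here $Z$ and $n\le N$ are $\mathcal G$-measurable, the $\epsilon_j$ are independent fair signs given $\mathcal G$, and $\E n\ge c^SN$.
\end{lemma}

\begin{proof}
At the start of sweep $s$, let $I_s^\pm$ count the isolated vertices on each side. Let $P_s$ count the cut \emph{isolated edges}, that is, the two-vertex components whose ends have opposite sides. Then $\E P_1\ge cN$.

Exchanging the two sides is a symmetry of the algorithm, so $\E I_s^\pm\sim e^{-\alpha}N/2$. Each $I_s^\pm$ is an observable of a shorter run, to which the bounds (\ref{qv}) also apply. Its variance is thus at most $MN^{1/100}$. By Chebyshev's inequality, both counts exceed $e^{-\alpha}N/4$ except with probability $N^{-0.9}$.

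On that event, a cut isolated edge stays cut through sweep $s$ with conditional probability at least $c$. Indeed, by (\ref{reset}) it suffices that each end come immediately after two isolated vertices of its own side. Hence $\E P_{s+1}\ge c(\E P_s-N^{0.1})$. Taking $c\le1/2$, we get $\E P_S\ge c^SN-N^{0.1}$.

Divide the last sweep into consecutive windows of seven positions. In the patterns below, a sign denotes an isolated vertex with that side at the start of the sweep. Call a cut isolated edge $uv$, with $\sigma_u=+1$ and $\sigma_v=-1$, a \emph{switch} if the window of $v$ begins with $(-,-,v)$ and the window of $u$ is
\[
(-,-,+,+,u,+,+)\qquad\text{or}\qquad(+,+,-,-,u,+,+).
\]
When both counts $I_S^\pm$ are as above, each cut isolated edge is a switch with conditional probability at least $c$. Since $c^S=N^{-o(1)}$, the number $n$ of switches has mean at least $c^SN$, after decreasing $c$.

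By (\ref{reset}), $v$ cannot move. In the first pattern $u$ cannot move either. In the second, $u$ is visited with $b=1$ and $\Delta=-1$, so it moves. Both patterns end with $b=-1$. Exchanging the first two occupants of the window with the next two therefore changes $\C$ by exactly one, and changes no decision outside the window.

These exchanges act on distinct windows, preserve the set of switches, and preserve the uniform law of $\pi_S$. Let $\mathcal G$ be generated by the orbit of $\pi_S$ under them and by the rest of the input.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:self}]
Lemma \ref{l:switch} gives $W^2\ge\E n/4$ and $\E\C\ge\E n/2$. With Lemma \ref{l:lim}, this proves the lower bound and the limits. If $Q$ is summed over $i>N$, then $\Var_G\C=\E_GQ$ and $W^2=\E Q$. By (\ref{qv}) and Markov's inequality, their difference exceeds $N^{0.51}$ with probability at most $N^{-q/200}\le e^{-q}$.
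\end{proof}

\section{The limiting distribution}\label{s:dist}

We turn to the shape of the distribution. Let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}\label{t:gauss}
For every schedule, outside a set of graphs of probability at most $e^{-z_N^3}$,
\begin{equation}\label{tail}
\Prob_G(\pm Y>zW)=\Phi(-z)\,\big(1+O(N^{-1/6})\big)\qquad\text{uniformly for }0\le z\le z_N .
\end{equation}
For a fixed schedule, $(X-\E X,\,Y)/\sqrt N$ converges in distribution to $(\sigma_Xx,\,\sigma_Yy)$, where $x$ and $y$ are independent standard Gaussians.
\end{theorem}

\subsection{Proof of the Gaussian law}

We use the following case of \cite[Theorems 2.1 and 2.2]{FGL}. There are absolute constants $c_1,C_1>0$ with this property. Let $H$ be the final value of a martingale started at zero. Suppose that its increments are bounded by $\varepsilon\le1/2$, and that the sum of their conditional variances is almost surely within $\delta^2$ of $1$, where $\delta\le c_1$. Then, for $0\le z\le c_1/\varepsilon$,
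\begin{equation}\label{fgl}
\Big|\ln\frac{\Prob(\pm H>z)}{\Phi(-z)}\Big|\le C_1\Big(z^3\varepsilon+z^2\delta^2+(1+z)(\varepsilon|\ln\varepsilon|+\delta)\Big).
\end{equation}

We have $Y=\sum_{i>N}d_i$. Let $Q$ be summed over these steps, and put $L=N^{1/100}$. Let $\mathcal B$ be the event that $|Q-W^2|>L\sqrt N$, or that for some $i>N$
\[
|d_i|>L\qquad\text{or}\qquad\Prob(|d_i|>L\mid\F_{i-1})>N^{-10}.
\]
By (\ref{qv}) and Markov's inequality,
\[
\Prob(\mathcal B)\le(1+M+MN^{10})N^{-q/200}\le e^{-2q}.
\]
So $\Prob_G(\mathcal B)\le e^{-q}$ outside a set of graphs of probability $e^{-q}$. Fix a graph outside this set.

Replace $d_i$ by $d_i\mathbf 1_{|d_i|\le L}$ minus its conditional mean. Since $|d_i|\le2N^2$, outside $\mathcal B$ this changes both the sum and the total conditional variance by at most $1$. Stop the new martingale before any step that would take its accumulated conditional variance above $W^2+2L\sqrt N$. Then append independent fair signs as long as that variance is below $W^2-2L\sqrt N$. Outside $\mathcal B$, neither operation takes place.

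The final value $Y'$ satisfies $|Y'-Y|\le1$ outside $\mathcal B$, and (\ref{fgl}) applies to $Y'/W$ with
\[
\varepsilon=2L/W,\qquad\delta^2=2L\sqrt N/W^2 .
\]
By Theorem \ref{t:self}, $W^2\ge N^{0.99}$. Hence $\varepsilon=O(N^{-0.485})$ and $\delta=O(N^{-0.24})$. For $z\le z_N+1\le2N^{1/20}$, the right side of (\ref{fgl}) is $O(N^{-0.19})$.

Shifting $z$ by $1/W$ multiplies $\Phi(-z)$ by $1+O((1+z)/W)$. If the shift makes $z$ negative, we use the opposite tail. The remaining error, $\Prob_G(\mathcal B)\le e^{-z_N^3}$, is $o(\Phi(-z_N)/N)$. This proves (\ref{tail}).

Now fix the schedule. If $\sigma_X>0$, the same argument applied to the first $N$ steps shows that $(X-\E X)/\sqrt N$ converges in distribution to $\sigma_Xx$. If $\sigma_X=0$, it tends to zero in $L^2$. By (\ref{tail}), $\E_Ge^{i\lambda Y/\sqrt N}$ converges in probability to the constant $e^{-\lambda^2\sigma_Y^2/2}$. Since $X$ is a function of $G$, the joint characteristic function factorizes in the limit. \qed

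\medskip
The only property of $\C$ used here, beyond Lemmas \ref{l:qv} and \ref{l:lim}, was the lower bound on its variance. So for a fixed schedule, every observable of either algorithm has a Gaussian limit on a typical graph. The limit is degenerate when the limiting variance is zero.

\subsection{A heuristic with a non-Gaussian limit}

An obvious alternative to constraining every move is to repair the balance at the end. Consider the following heuristic. Run one sweep of the free algorithm at zero temperature, obtaining a cut $\C_1$ and an off-balance $b$. Then transfer $|b|$ uniformly chosen vertices from the larger side to the smaller, obtaining a bisection with cut $\C_2$. Like annealing, this procedure moves one vertex at a time, and consults only its neighbors and the off-balance.

\begin{proposition}\label{p:skew}
There are constants $\sigma_1\ge0$ and $\sigma_2>0$ such that the law given $G$ of $(\C_2-\E_G\C_1)/\sqrt N$ converges weakly, in probability, to that of
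\[
\sigma_1y+\sigma_2|y'|,
\]
with $y,y'$ independent standard Gaussians. This law has third cumulant $\sigma_2^3\sqrt{2/\pi}\,(4/\pi-1)>0$, so it is not Gaussian.
\end{proposition}

\begin{proof}
Up to a constant factor, linear combinations of $\C_1$ and $b$ are observables. By the preceding remark and the Cram\'er--Wold device, the centered pair divided by $\sqrt N$ is asymptotically Gaussian given $G$, with a nonrandom covariance matrix. Exchanging the two sides preserves $\C_1$ and reverses $b$. So $\E_Gb=0$ and the covariance vanishes. The limit is therefore of the form $(\sigma_1y,\tau y')$.

An isolated edge that is initially cut ends up on the side of the end visited last. These edges make independent contributions $\pm1$ to $b$, so $\tau>0$. They also all cease to be cut, and no move increases the cut. The initial cut has mean asymptotic to $\alpha N/4$, so $\mu_1=\lim\E\C_1/N<\alpha/4$.

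The numbers $E_\pm$ of edges inside the two sides are observables. They have equal means and variances $O(N)$, so $2E_\pm=(\alpha/2-\mu_1)N+o(N)$ in probability.

Let $h(v)$ be the change in the cut if $v$ alone is moved. The repair changes the cut by the sum of $h$ over the transferred vertices, minus twice the number of edges among them. Since $|b|$ is of order $\sqrt N$, that number of edges is bounded in probability. Given the partition, the sum has mean
\[
|b|\,\frac{2E_\pm-\C_1}{N/2+|b|}=|b|\,(\alpha-4\mu_1+o(1)),
\]
where the sign is that of the larger side. Its variance is at most $2|b|N^{-1}\sum_v(\deg v)^2$, which is $O(\sqrt N)$ in probability. Hence $\C_2=\C_1+(\alpha-4\mu_1)|b|+o(\sqrt N)$ in probability. Take $\sigma_2=(\alpha-4\mu_1)\tau$.
\end{proof}

\section{Ranking with multiple starts}\label{s:rank}

Schreiber and Martin \cite{SM} rank heuristics by the mean of the best cut found in the $k$ runs that fit into a time budget. Write $\C_k^*$ for the mean, on a given graph, of the smallest of $k$ independent values of $\C$. They evaluate $\C^*_k$ by treating $Y$ as exactly Gaussian. We now justify this over a wide range of $k$, and then treat exponentially large $k$. Let $e_k$ be the mean of the largest of $k$ independent standard Gaussians, so that $e_k\sim\sqrt{2\ln k}$.

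\subsection*{A single graph}

\begin{theorem}\label{t:best}
On every graph satisfying (\ref{tail}), uniformly for $1\le k\le\exp(z_N^2/4)$,
\[
\C_k^*=X-W\big(e_k+O(N^{-1/9})\big).
\]
In particular, this covers every polynomial number of runs.
\end{theorem}

\begin{proof}
We have
\[
\frac{X-\C^*_k}{W}=\int_0^\infty\Big[1-\big(1-\Prob_G(-Y>zW)\big)^k-\Prob_G(Y>zW)^k\Big]dz ,
\]
and $e_k$ is the same integral with both probabilities replaced by $\Phi(-z)$. Suppose $u\le1/2$ and $u'=u(1+O(\eta))$, with $\eta$ small. By the mean value theorem, $(1-u')^k-(1-u)^k$ and $u'^k-u^k$ are $O(\eta)$ uniformly in $k$. So the integrals over $[0,z_N]$ differ by $O(z_NN^{-1/6})=O(N^{-1/9})$. Since $|Y|/W\le N^2$, the remaining parts are $O(kN^2e^{-z_N^2/2})$. This is negligible because $z_N\ge\ln N$.
\end{proof}

\subsection*{The ensemble, with exponentially many runs}

\begin{theorem}\label{t:rank}
For each fixed schedule there are constants $c_2,C_2>0$ such that, for all large $N$ and all $2\le k\le e^N$,
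\[
c_2\sqrt{N\ln k}\le\E\C-\E\C_k^*\le C_2\sqrt{N\ln k}.
\]
\end{theorem}

\begin{proof}
For the upper bound we use McDiarmid's extension \cite{McD} of Talagrand's convex distance inequality \cite{Tal}. Let $\omega$ be a family of independent uniform permutations, and regard each value of each permutation as a coordinate $\omega_i$. Put
\[
d(\omega,B)=\sup_{\beta\ge0,\ \|\beta\|_2\le1}\ \inf_{\omega'\in B}\ \sum_i\beta_i\mathbf 1_{\omega_i\ne\omega_i'} .
\]
Then $\Prob(B)\,\Prob(d(\omega,B)\ge t)\le e^{-c_0t^2}$ for an absolute constant $c_0>0$. The numbers $U_{s,v}$ can be included as coordinates. On a fixed graph each is compared with finitely many thresholds, so it can be approximated by the rescaled first value of a long uniform permutation.

Fix $G$, let $h$ be a median of $\C$, and put $\Theta=N^{-1}\E_G\sum_v\kappa(v)^2$. With probability at least $1/4$, we have both $\C(\omega)\ge h$ and $\sum_v\kappa(v)^2\le4\Theta N$. For such an $\omega$, give weight $\kappa(v)$ to each of the $2S+1$ coordinates of $v$. By (\ref{first}), any input in $B=\{\C\le h-t\}$ differs from $\omega$ on coordinates of total weight at least $t$. Thus $d(\omega,B)\ge t/\sqrt{4(2S+1)\Theta N}$. The upper tail is treated in the same way, and so
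\[
\Prob_G(|\C-h|\ge t)\le8\exp\Big(-\frac{c_0t^2}{4(2S+1)\Theta N}\Big)\qquad\text{for all }t>0 .
\]
A union bound over the $k$ runs and integration give $X-\C^*_k\le C\sqrt{S\Theta N\ln k}$ for $k\ge2$. By Lemma \ref{l:mom}, $\E\sqrt\Theta$ is bounded. This proves the upper bound.

For the lower bound, apply Lemma \ref{l:switch} to each run. Extend its signs to a list of $N$ fair signs, independent of $G$ and of all the variables $Z$ and $n$. Let $R_j$ be the sum of the list of run $j$, and select the first run that minimizes $R_j$. The selection is independent of the variables $Z$ and $n$. By symmetry, each sign of the selected run has mean $N^{-1}\E\min_jR_j$. Therefore
\[
\E\C_k^*\le\E\C+\frac{\E n}{2N}\,\E\min_{j\le k}R_j .
\]
Standard binomial estimates give $\E\min_jR_j\le-c\sqrt{N\ln k}$ for $2\le k\le e^N$, and $\E n\ge c^SN$.
\end{proof}

Since $\E\C=\mu N+o(N)$, the theorem locates the point at which a ranking can reverse.

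\begin{corollary}
Consider two fixed schedules whose limiting cuts per vertex are $\mu$ and $\mu+g$, with $g>0$. Let $c_2,C_2$ be the constants of the second. For large $N$, in the ensemble mean, one run of the first beats the best of $k$ runs of the second whenever $\ln k\le g^2N/(2C_2^2)$. It loses whenever $2g^2N/c_2^2\le\ln k\le N$.
\end{corollary}

\section{Discussion and conclusions}\label{s:disc}

For annealing with a fixed schedule, the statistical picture proposed in \cite{SM} is now a theorem. It holds with no assumption on the temperatures or on equilibration. The Gaussian remains accurate at probabilities far below the reach of sampling, and schedules with different values of $\mu$ keep their ranking under every subexponential time budget. Proposition \ref{p:skew} marks a limit of the picture: the shape of the distribution depends on how the balance is enforced.

Several questions are left open. We have not shown that $\sigma_X$ is strictly positive for every schedule, so the first Gaussian in Theorem \ref{t:gauss} is allowed to be degenerate. The constant $\gamma$ given by the proof is very small, and the results give no useful numerical error bounds at the sizes studied in \cite{SM}. The argument does not cover Kernighan--Lin search, multilevel methods, or schedules that adapt to the run, all of which make global choices that (\ref{reset}) does not erase. Nor does it reach a polynomial number of sweeps, where the cones may fill the graph. Finally, interpreting $\mu$ as a fixed percentage excess over the optimum requires the convergence of the minimum cut per vertex, which we have not addressed.

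\end{document}
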